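\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\begin{document}

\title[Circuits and the rigidity of infinite graphs]{Circuits and the rigidity of infinite graphs in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Kitson and Power's extension of Laman's theorem to countable graphs in the planes $(\bR^2,\|\cdot\|_q)$, $1<q<\infty$. The required tower of tight subgraphs is read off from a basis for the row space of the rigidity matrix. The one geometric input, that generic circuits are rigid, is obtained by differentiating the equilibrium equations. Neither Laman's theorem nor its finite $\ell^q$ analogue is assumed, and no inductive construction of graphs is used.
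\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1927 Pollaczek-Geiringer \cite{PG} showed that Maxwell's counting conditions decide which finite graphs are generically rigid in the Euclidean plane: they are the graphs with a $(2,3)$-tight spanning subgraph. The result was rediscovered by Laman \cite{Lam} in 1970. For the $\ell^q$ planes with $1<q<\infty$, $q\neq2$, which have no infinitesimal rotations, Kitson and Power \cite{KPfin} obtained the same statement with $(2,2)$-tight subgraphs. Dewar \cite{Dew} later extended this to all non-Euclidean normed planes.

For infinite graphs the corresponding question was raised by Owen and Power \cite{OP} and answered by Kitson and Power \cite[Theorem 3.19]{KP}. A countable simple graph is rigid in $(\bR^2,\|\cdot\|_q)$ exactly when its vertices are covered by a chain of finite subgraphs
\[
G_1\subseteq G_2\subseteq G_3\subseteq\cdots
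\]
which are $(2,3)$-tight if $q=2$ and $(2,2)$-tight otherwise. Their proof builds three towers in turn. An argument with inverse systems of flex spaces gives a tower in which each graph is rigid relative to the next. The two finite theorems and a series of counting lemmas convert it into a tower of rigid graphs, and this is then thinned to a tower of tight graphs. The finite $\ell^q$ theorem rests in its turn on a construction of the $(2,2)$-tight graphs by four graph moves \cite{NOP}, each of which must be shown to preserve rigidity.

In Theorem \ref{t:main} we obtain the tight tower in one step. We choose a basis among the rows of the rigidity matrix, expand in this basis the rows of the complete graph on the first $n$ vertices, and let $G_n$ consist of the edges that occur. These graphs are nested and independent by construction, and they are rigid because circuits are rigid.

The rigidity of circuits is usually deduced from the finite theorems, and a reader content to quote those theorems, as is done in \cite{KP}, needs only the half page of argument in Section \ref{s:countable}. However, it also has a short direct proof, given in Proposition \ref{p:circuit}. For every $q$, a flex of a circuit converts the stress of the circuit into a Euclidean stress. When $q=2$ the uniqueness of the stress then makes all edges turn at the same rate, and when $q\neq2$ a shear of the plane shows that no edge turns at all. The whole proof therefore needs only linear algebra and calculus, with Baire's theorem for the existence of generic placements. The two finite theorems are recovered along the way.

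\section{Preliminaries}

In this section we fix terminology, which for the most part is that of \cite{KP}. Throughout, $1<q<\infty$, and
\[
l=3\ \text{ if } q=2,\qquad l=2\ \text{ if } q\neq2 .
\]
Graphs are simple, with vertices in $V=\{1,2,\dots\}$, and $K_n$ is the complete graph on $\{1,\dots,n\}$. For an $\bR^2$-valued map $z$ and a pair $e=vw$ with $v<w$ we write $z_e=z_v-z_w$. The quarter turn $(x,y)\mapsto(-y,x)$ is denoted by $J$.

\subsection{Flexes and stresses.}
A \emph{placement} is an injective map $p$ from a set of vertices to $\bR^2$. An \emph{(infinitesimal) flex} of a framework $(H,p)$ is a map $u:V(H)\to\bR^2$ such that $\|p_e+tu_e\|_q$ has zero derivative at $t=0$ for every edge $e$. No condition is imposed at infinity. The gradient of $\frac1q\|\cdot\|_q^q$ is
\[
\phi(x,y)=\bigl(\sgn(x)|x|^{q-1},\ \sgn(y)|y|^{q-1}\bigr),
\]
so the flexes are the solutions of
\[
r_e(u):=\langle\phi(p_e),u_e\rangle=0,\qquad e\in E(H).
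\]
The $r_e$ are the \emph{rows} of the rigidity matrix. We write $\rank_q(H,p)$ for their rank and call $H$ \emph{independent} if they are linearly independent. The rows and their rank make sense whether or not $p$ is injective.

The \emph{trivial} flexes, which are those induced by rigid motions of the plane, are the fields $u_v=c+\lambda Jp_v$, where $c\in\bR^2$, $\lambda\in\bR$, and $\lambda=0$ if $q\neq2$. The framework is \emph{infinitesimally rigid} if it has no other flexes, and we then also say that $H$ is \emph{rigid at $p$}. Clearly,
\begin{equation}\label{e:two}
\text{a trivial flex is determined by its values at any two vertices.}
\end{equation}
If $H$ is finite with at least two vertices then its trivial flexes form a space of dimension $l$, and so
\begin{equation}\label{e:rank}
\rank_q(H,p)\leq2|V(H)|-l,
\end{equation}
with equality exactly when $H$ is rigid at $p$.

A \emph{stress} of a finite framework is a family of scalars $\omega_e$ with $\sum_e\omega_er_e=0$. A \emph{Euclidean stress} is a stress for $q=2$, that is, a family $\tau$ with $\sum_e\tau_e\langle p_e,z_e\rangle=0$ for all $z$. The Euclidean stresses do not change when an invertible linear map is applied to $p$.

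A \emph{circuit} is a finite graph without isolated vertices whose rows are minimally dependent. A circuit $C$ has rank $|E(C)|-1$, and its non-zero stress is unique up to scale and vanishes on no edge. It is connected, since rows from different components have disjoint supports.

\subsection{Generic placements.}

\begin{defn}
A placement $p:V\to\bR^2$ is
\begin{enumerate}
\item \emph{generic} if, for every finite graph $H$, the function $\rank_q(H,\cdot)$ takes its largest value at $p$;
\item \emph{stable} if, for every finite graph $H$, this function is constant on a neighbourhood of $p|_{V(H)}$.
\end{enumerate}
A graph is \emph{rigid} in $(\bR^2,\|\cdot\|_q)$ if it is rigid at the generic placements.
\end{defn}

The two kinds of placement will turn out to be the same. The second is introduced only to show that the first exists.

\begin{lem}\label{l:stable}
Generic placements are stable, and stable placements are dense in the product space $(\bR^2)^V$.
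\end{lem}

\begin{proof}
Rank is lower semicontinuous, so it is constant near any point where it has a local maximum. This gives the first assertion. It also shows that, for each finite $H$, the placements of $V(H)$ near which the rank is constant form a dense open set. There are countably many $H$, so Baire's theorem applies.
\end{proof}

\subsection{Sparsity and towers.}
A finite graph $H$ is \emph{$(2,l)$-sparse} if every subgraph with $n\geq2$ vertices has at most $2n-l$ edges. It is \emph{$(2,l)$-tight} if, in addition, $|E(H)|=2|V(H)|-l$. A \emph{$(2,l)$-tight tower} in $G$ is an increasing sequence of finite $(2,l)$-tight subgraphs. It is \emph{vertex-complete} if it covers $V(G)$ and \emph{edge-complete} if its union is $G$.

\section{Rigidity of circuits}\label{s:circuits}

In this section we prove that circuits are rigid and deduce what we need about finite graphs.

\subsection{From flexes to stresses.}
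If $u$ is a flex of $(C,p)$ then $u_e$ is orthogonal to the non-zero vector $\phi(p_e)$. Hence there are scalars $\lambda_e$ with
\begin{equation}\label{e:lambda}
u_e=\lambda_eJ\phi(p_e),\qquad e\in E(C).
\end{equation}
For $q=2$ these are the angular velocities of the edges. We write $p_e=(x_e,y_e)$, and $s_e=y_e/x_e$ for the slope of $e$.

\begin{lem}\label{l:stress}
Suppose that $C$ is a circuit at every placement in a neighbourhood of $p$, and that $x_ey_e\neq0$ for all $e\in E(C)$. Let $\omega$ be a non-zero stress of $(C,p)$ and let $u$ be a flex. Then
\[
\tau_e=\omega_e\lambda_e|x_ey_e|^{q-2}
\]
is a Euclidean stress of $(C,p)$, and
\begin{equation}\label{e:slope}
\sum_e\tau_e\,x_e^2\,|s_e|^{2-q}=0.
\end{equation}
\end{lem}

\begin{proof}
Put $A_e=\operatorname{diag}(|x_e|^{q-2},|y_e|^{q-2})$. Then $\phi(p_e)=A_ep_e$, the derivative of $\phi$ at $p_e$ is $(q-1)A_e$, and $A_eJA_e=|x_ey_e|^{q-2}J$.

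Fix $z:V(C)\to\bR^2$ and, for small $t$, choose a stress $\omega(t)$ of unit length at $p+tJz$. Since $u$ is a flex at $p$,
\[
\sum_e\omega_e(t)\,\bigl\langle\phi(p_e+tJz_e)-\phi(p_e),\,u_e\bigr\rangle=0 .
\]
Divide by $t$ and let $t\to0$ along a sequence on which $\omega(t)$ converges. The limit is a non-zero stress at $p$, hence a multiple of $\omega$, and so
\[
0=\sum_e\omega_e\langle A_eJz_e,u_e\rangle
=\sum_e\omega_e\lambda_e\langle Jz_e,A_eJA_ep_e\rangle
=\sum_e\tau_e\langle z_e,p_e\rangle .
\]
Thus $\tau$ is a Euclidean stress.

Now take $z_v=(u_{v,2},0)$, where $u_{v,2}$ is the second coordinate of $u_v$. By \eqref{e:lambda} we have $r_e(z)=\lambda_e|x_e|^{2q-2}$, and the equation $\sum_e\omega_er_e(z)=0$ is \eqref{e:slope}.
\end{proof}

\begin{prop}\label{p:circuit}
At a stable placement every circuit is rigid.
\end{prop}

\begin{proof}
Let $C$ be a circuit at the stable placement $p$. The ranks of $C$ and its subgraphs are constant on an open set $U$ of placements containing $p|_{V(C)}$. So $C$ is a circuit throughout $U$, and by \eqref{e:rank} it is rigid either everywhere in $U$ or nowhere in $U$. Moving $p$ within $U$, we may assume that its coordinates are algebraically independent over $\bQ$. Then the slopes $s_e$ are finite, non-zero and distinct, and $p$ maximises $\rank_2(D,\cdot)$ for every subgraph $D$ of $C$. Let $u$ be a flex, and take $\omega$ and $\tau$ as in Lemma \ref{l:stress}.

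Suppose that $q=2$. Then $\tau=(\omega_e\lambda_e)$ is a multiple of $\omega$, so the $\lambda_e$ have a common value $\lambda$. Since $C$ is connected, \eqref{e:lambda} shows that $u-\lambda Jp$ is constant. Hence $u$ is trivial.

Suppose that $q\neq2$ and that $u$ is not constant. Since $C$ is connected, the edges with $\lambda_e\neq0$ form a non-empty subgraph $D$, and this is the support of $\tau$. As $-Ju_e=\lambda_e\phi(p_e)$, the Euclidean rows of $D$ at $-Ju$ are non-zero multiples of its rows $r_e$ at $p$. Therefore
\[
\rank_q(D,p)=\rank_2(D,-Ju)\leq\rank_2(D,p)<|E(D)|.
\]
So $D$ is dependent, which forces $D=C$. The same inequalities now give $\rank_2(C,p)=|E(C)|-1$. Hence, up to scale, $\tau$ is the only non-zero Euclidean stress of $(C,p)$.

Apply to $p$ the shear $(x,y)\mapsto(x,y+tx)$, with $t$ small. This preserves each $x_e$ and the Euclidean stresses, and it replaces $s_e$ by $s_e+t$. The sheared placement lies in $U$, so it too has a non-constant flex. The Euclidean stress obtained from that flex by Lemma \ref{l:stress} must be a non-zero multiple of $\tau$, and \eqref{e:slope} gives
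\[
\sum_e\tau_e\,x_e^2\,|s_e+t|^{2-q}=0\qquad\text{for all small }t.
\]
Differentiate $k$ times at $t=0$. Since $2-q$ is not a non-negative integer, we obtain
\[
\sum_e\bigl(\tau_e\,x_e^2\,|s_e|^{2-q}\bigr)\,s_e^{-k}=0,\qquad k=0,1,2,\dots
\]
This is a Vandermonde system with distinct nodes $1/s_e$. Hence $\tau=0$, which is a contradiction.
\end{proof}

\subsection{Sparsity and independence.}

\begin{cor}\label{c:finite}
\
\begin{enumerate}[(i)]
\item At a stable placement a finite graph is independent if and only if it is $(2,l)$-sparse. Hence a finite graph with at least two vertices is $(2,l)$-tight if and only if it is independent and rigid.
\item Stable placements are generic. In particular, generic placements exist.
\end{enumerate}
\end{cor}

\begin{proof}
$(i)$ Independent graphs are sparse by \eqref{e:rank}. A dependent graph contains a circuit $C$, and Proposition \ref{p:circuit} gives $|E(C)|-1=2|V(C)|-l$, which violates sparsity. The second assertion now follows from \eqref{e:rank}.

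$(ii)$ By $(i)$, a finite graph has the same rank at all stable placements. The set on which its rank is largest is open, and so contains a stable placement by Lemma \ref{l:stable}.
\end{proof}

\subsection{Remarks.}
Corollary \ref{c:finite}$(i)$ is the theorem of \cite{PG,Lam} for $q=2$ and that of \cite{KPfin} for $q\neq2$, stated in terms of independence. Conversely, it implies Proposition \ref{p:circuit}, because a minimal non-sparse graph on $n$ vertices has more than $2n-l$ edges. So the statement of the proposition is well known. Other proofs of the Euclidean theorem use Henneberg moves or decompositions into trees; see Lov\'asz and Yemini \cite{LY}, Tay \cite{Tay} and the survey \cite[Section 3.1]{CJJT}.

Two ideas in the proof above come from earlier work. For $q=2$, the equation $\sum_e\omega_e\langle Jz_e,u_e\rangle=0$ in Lemma \ref{l:stress} is the infinitesimal form of Connelly's theorem \cite{Con} that a stress of a generic framework is also a stress of every equivalent framework. See also \cite{GHT,Gar}, and Sugiyama and Tanigawa \cite{ST} for an extension of Connelly's theory to even integers $q$. Turning a flex through a right angle to obtain a new drawing is the classical device of parallel redrawing, used in Whiteley's version \cite{Whi} of the Lov\'asz--Yemini proof. We do not know of an earlier use of these ideas to show directly that circuits are rigid.

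\section{Rigidity of countable graphs}\label{s:countable}

In this section we prove the theorem of Kitson and Power.

\subsection{Tight towers from a basis.}

\begin{thm}\label{t:main}
Suppose that $G$ is a countably infinite simple graph and that $1<q<\infty$. With $l=3$ for $q=2$ and $l=2$ for $q\neq2$, the two conditions below are equivalent.
\begin{enumerate}[(i)]
\item $G$ is rigid in $(\bR^2,\|\cdot\|_q)$.
\item There is a vertex-complete $(2,l)$-tight tower in $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $V(G)=V$ and fix any generic placement $p$. We show that $(ii)$ holds if and only if $G$ is rigid at $p$.

$(i)\Rightarrow(ii)$ Regard the rows as elements of the space of finitely supported maps $V\to\bR^2$. The algebraic dual of this space consists of all maps $u:V\to\bR^2$. Choose $B\subseteq E(G)$ whose rows form a basis for the span of the rows of $G$. This span contains $r_e$ for every pair $e$ of distinct vertices. Otherwise some $u$ would annihilate the span but not $r_e$, and would be a non-trivial flex of $G$.

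Let $B_e\subseteq B$ be the finite set of edges with a non-zero coefficient in the expansion of $r_e$. Either $B_e=\{e\}$, or $B_e\cup\{e\}$ is the edge set of a circuit. For $n\geq4$ let $G_n$ be the subgraph of $G$ formed by the edges in
\[
\bigcup_{e\in E(K_n)}B_e
\]
and their endpoints. These graphs are finite, independent and increasing. Also $G_n$ contains the vertices $1,\dots,n$, because $r_e$ is non-zero at both ends of $e$. By Corollary \ref{c:finite} it remains to show that $G_n$ is rigid.

The graph $K_n$ is rigid by \eqref{e:two}, since each of its vertices lies together with $1$ and $2$ in a tight subgraph, namely a copy of $K_3$ if $l=3$ and of $K_4$ if $l=2$. Let $u$ be a flex of $G_n$. Then $r_e(u)=0$ for all $e\in E(K_n)$, so after subtracting a trivial flex we may assume that $u$ vanishes at $1,\dots,n$. Any other vertex of $G_n$ lies in a circuit $B_e\cup\{e\}$ with $e\in E(K_n)$. On this circuit $u$ is a flex which vanishes at both ends of $e$, so it is zero by Proposition \ref{p:circuit} and \eqref{e:two}. Thus $u=0$.

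$(ii)\Rightarrow(i)$ Let $(G_k)$ be such a tower. We may assume that $G_1$ has at least two vertices. By Corollary \ref{c:finite}, a flex $u$ of $G$ agrees on each $V(G_k)$ with a trivial flex, and by \eqref{e:two} this trivial flex does not depend on $k$. The tower covers $V$, so $u$ is trivial.
\end{proof}

Recall that $G$ is \emph{sequentially rigid} if its vertices are covered by an increasing sequence of finite rigid subgraphs, and \emph{minimally rigid} if it is rigid but ceases to be so when any edge is deleted. The companion results \cite[Theorem 3.18 and Corollary 3.20]{KP} follow at once.

\begin{cor}
A countably infinite graph $G$ is rigid in $(\bR^2,\|\cdot\|_q)$ if and only if it is sequentially rigid. It is minimally rigid if and only if it has an edge-complete $(2,l)$-tight tower.
\end{cor}

\begin{proof}
Tight graphs are rigid, and the proof of $(ii)\Rightarrow(i)$ used only the rigidity of the $G_k$. This gives the first assertion. The union of a vertex-complete tight tower is a rigid spanning subgraph, so it equals $G$ if $G$ is minimally rigid. Conversely, if $G$ is such a union then it is rigid and independent. For each edge $e$ some $u$ then annihilates all rows of $G$ except $r_e$, and this is a non-trivial flex of $G\setminus e$.
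\end{proof}

\subsection{Remarks.}
For finite graphs, fundamental circuits give the standard proof that a linked pair of vertices in the Euclidean plane lies in a rigid subgraph; compare Jackson, Jord\'an and Szabadka \cite{JJS}. Kitson and Power \cite[Section 3.4]{KP} point out the relevance of that fact, and they observe that the rigidity matroids on the countable complete graph are finitary. The proof above joins these observations by means of the classical duality between static and infinitesimal rigidity, applied to finitely supported loads.

Although it was not needed, the relative rigidity principle \cite[Theorem 3.10]{KP} follows from the same duality. It says that a countable framework $(G,p)$ in a finite dimensional normed space is infinitesimally rigid if and only if it has a vertex-complete tower of finite subgraphs in which every flex of $G_{k+1}$ is trivial on $G_k$. Here the rows for an edge $e$ are the maps $u\mapsto f(u_e)$, with $f$ a support functional at $p_e$. The trivial flexes of a finite subgraph $G_k$ are the common zeros of finitely many functionals supported on $V(G_k)$. If $(G,p)$ is infinitesimally rigid then each of these annihilates every flex of $G$, and so is a finite combination of rows. Adjoining to $G_k$ the edges involved, and the vertex $k$, gives $G_{k+1}$. Conversely, given such a tower and a flex $u$ of $G$, the infinitesimal rigid motions which induce $u$ on $G_k$ form a decreasing sequence of non-empty finite dimensional affine spaces. These have a common point, so $u$ is trivial.

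\end{document}
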